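\documentclass[aps,pra,twocolumn,10pt]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HR}{H_{\rm R}}

\begin{document}

\title{The optimal running time of digital-analog QAOA with slow single-qubit gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In banged digital-analog computation an Ising interaction stays on while single-qubit gates are applied. For the quantum approximate optimisation algorithm (QAOA) on $n$ qubits with a homogeneous interaction, the fidelity bound of Headley et al.\ requires the ratio $\alpha$ of drive to coupling strength to grow as $n^2$. We show that $\alpha$ need not grow at all. For every $\alpha\geq1$, a QAOA layer of any Ising problem can be run in time $n^{2+o(1)}$ with worst-case error below any fixed inverse power of $n$, and in time $n^{3/2+o(1)}$ with randomised controls. We then determine what slow gates cost. For problems of bounded degree, the shortest time in which a layer can be reproduced on all local observables, using $O(\log n)$ ancillas, is $(n/\alpha)^{2/3}n^{o(1)}$ throughout $1\leq\alpha\leq n$. The lower bound covers arbitrary pulse shapes. It is attained by replacing spin flips with small random tilts.
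\end{abstract}

\maketitle

\section{Introduction}

Switchable two-qubit couplings are among the most demanding parts of a quantum processor. The banged digital-analog (bDA) paradigm does without them: one resource interaction acts at all times, and only single-qubit fields are controlled \cite{parra}. Headley et al.\ \cite{headley} proposed running the quantum approximate optimisation algorithm (QAOA) \cite{farhi} in this way. Their schedule has $O(n^2)$ interaction blocks per layer. They found numerically that variational freedom absorbs part of the error caused by finite pulses. Their analytical guarantee, derived for a homogeneous all-to-all resource, needs single-qubit terms stronger than the couplings by a factor $\alpha\gg n^2$.

Later work has examined the growth of these errors \cite{canelles} and has improved the scheme in two directions. For instantaneous pulses, $O(n)$ blocks suffice for unweighted graphs \cite{rajakumar}, and the total interaction time can be bounded and approximately minimised \cite{basslertime,friese}. For finite pulses, the error can be cancelled to first order \cite{votto,basslerrobust} and, by a construction of Kim and Marvian, to any order \cite{kim}. These corrections apply to general resources, but their guarantees are expansions in the pulse length times the norm of the resource. In the present setting this parameter is $n^2/\alpha$, so they again ask for $\alpha\gg n^2$. The fast all-to-all protocols of Yin \cite{yin} allow individually tunable couplings. To our knowledge, the optimal relation between drive strength and running time for a fixed all-to-all resource has not been determined.

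Section~\ref{setting} describes the device and Sec.~\ref{results} states three results. Sections~\ref{slow} and \ref{compile} construct accurate gates at any $\alpha\geq1$ and compile QAOA from them. Section~\ref{tilt} gives a faster scheme for sparse problems, and Sec.~\ref{lower} proves that its exponent cannot be improved. The main finding is that a slow drive costs only time, and that this time scales as $(n/\alpha)^{2/3}$.

\section{The Digital-Analog Paradigm and QAOA}\label{setting}

The device has $N$ qubits, of which $n$ carry data and at most $O(\log n)$ are ancillas prepared in $\ket0$. Its Hamiltonian is
\begin{align}
H(t)&=\HR+\alpha\sum_j\big(x_j(t)X_j+y_j(t)Y_j+z_j(t)Z_j\big),\\
\HR&=\sum_{j<k}Z_jZ_k=\frac{M^2-N}{2},\qquad M=\sum_jZ_j,
\end{align}
with $x_j^2+y_j^2\leq1$, $|z_j|\leq1$ and $\alpha\geq1$. We call $M$ the magnetisation. The \emph{on-off} controls of Ref.~\cite{headley} are the special case $y_j=0$, $x_j,z_j\in\{0,1\}$. Global phases are ignored. The target is
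\begin{equation}
U=\prod_{l=1}^pe^{-i\beta_l\sum_jX_j}e^{-i\gamma_lH_{\rm P}},
\end{equation}
where $H_{\rm P}=\sum_{j<k}g_{jk}Z_jZ_k+\sum_jh_jZ_j$ acts on the data. The non-zero $g_{jk}$ are the edges of the problem graph.

A \emph{protocol} of duration $T$ is a random choice of controls on $[0,T]$, generating a unitary $U_{\rm dev}$, together with two strings of $X$ operators $F_{\rm in}$ and $F_{\rm out}$. Its channel $\Lambda$ is obtained by applying $F_{\rm out}U_{\rm dev}F_{\rm in}$, discarding the ancillas and averaging. The two strings cost nothing in QAOA, because $F_{\rm in}$ fixes $\ket+^{\otimes n}$ and $F_{\rm out}$ can be applied to the measured bits. There are no intermediate measurements.

We call a protocol \emph{$(\ell,\epsilon)$-accurate} if
\begin{equation}
\|\Lambda^\dagger(O)-U^\dagger OU\|\leq\epsilon\|O\| \label{accurate}
\end{equation}
for every operator $O$ on at most $\ell$ data qubits. This is a worst-case condition on the input state. For MAX-CUT, $(2,\epsilon)$-accuracy fixes the mean approximation ratio to within $\epsilon$, since the best cut contains at least half of the edges.

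\section{Results}\label{results}

In this section we state the three bounds proved below. Each holds for all sufficiently large $n$, with constants depending only on the parameters declared fixed.

\emph{Result 1 (high fidelity at any drive strength).} Fix $p$ and $c,\delta>0$. For every $H_{\rm P}$, all angles and every $\alpha\geq1$, there is a deterministic on-off schedule without ancillas such that $\|U_{\rm dev}-U\|=O(n^{-c})$ and
\begin{equation}
T=O\big(n^{1+\delta}(1+n/\alpha)\big). \label{res1a}
\end{equation}
There is also an on-off protocol without ancillas whose channel is within $O(n^{-c})$ of $U$ in diamond norm, with
\begin{equation}
T=O\big(n^{1+\delta}(1+\sqrt n/\alpha)\big). \label{res1b}
\end{equation}

\emph{Result 2 (sparse problems).} Fix $p,d,\ell$ and $\epsilon,\delta>0$. For every problem graph of maximum degree $d$, all weights and angles, and $1\leq\alpha\leq n$, there is an $(\ell,\epsilon)$-accurate protocol with $O(\log n)$ ancillas and
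\begin{equation}
T=O\big((n/\alpha)^{2/3}\,n^{\delta}\big). \label{res2}
\end{equation}

\emph{Result 3 (speed limit).} Fix $d$ and $\eta,C_0>0$. There is an $\epsilon>0$ with the following property. Let $p=1$, let all vertex degrees lie between $1$ and $d$, and let $|\sin2\gamma g_{jk}|\geq\eta$ on every edge. For $1\leq\alpha\leq n$, every $(1,\epsilon)$-accurate protocol with at most $C_0\log n$ ancillas has
\begin{equation}
T=\Omega\big((n/\alpha)^{2/3}/(\log n)^{4/3}\big). \label{res3}
\end{equation}

Equation~(\ref{res1a}) concerns the same device, controls and worst-case fidelity as the bound of Ref.~\cite{headley}, and lowers the required $\alpha$ from order $n^2$ to $1$. Results 2 and 3 fix the optimal exponents of both $n$ and $\alpha$. For comparison, each block in the decomposition of Ref.~\cite{headley} adds a matrix of rank one to the couplings across a cut. A perfect matching then takes of order $n$ blocks, and the successive layers of spin flips alone last a time of order $n/\alpha$.

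\section{Negative Block Times and Slow Single-Qubit Gates}\label{slow}

In this section we remove the resource from single-qubit gates. As observed in Ref.~\cite{headley}, $\HR$ has integer spectrum, so a negative block time can be replaced by its residue modulo $2\pi$. The $z$ controls commute with $\HR$. Hence
\begin{equation}
e^{-it\HR}\prod_je^{-i\phi_jZ_j} \label{free}
\end{equation}
is available exactly, for all real $t$ and $\phi_j$, in time at most $3\pi$. We build transverse rotations from short pulses separated by these operations, in the spirit of the pulse trains of Ref.~\cite{dante}.

\subsection{Conventions and two estimates}

Throughout, $\delta$ is a small constant that is rescaled at the end. An error is \emph{negligible} if it is $O(n^{-c})$, where $c$ can be made arbitrarily large by increasing a constant order $K$. Our protocols have $n^{O(1)}$ steps, with an exponent independent of $K$. Negligible root-mean-square errors in the state vector therefore sum to a negligible error. States may be entangled with an outside system.

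For a set $S$ of qubits with signs $v_j=\pm1$, define
\begin{equation}
(L_x,L_y,L_z)=\sum_{j\in S}(v_jX_j,\,v_jY_j,\,Z_j),
\end{equation}
and let $L_\pm=(L_x\pm iL_y)/2$ and $\mu=M-L_z$. The $L_a$ obey the Pauli commutation relations and commute with $\mu$. The commutator of polynomials of degrees $a$ and $b$ in these operators thus has degree at most $a+b-1$. They all preserve the subspace $\mathcal K_J$ on which $L_x^2+L_y^2+L_z^2\leq J^2$ and $|\mu|\leq J$, and have norm at most $J$ there.

The first estimate is a counting argument. Group the qubits into cells of size at most two. Let $\xi_j$ be bounded random numbers of mean zero, independent between cells, and expand a product of $2b$ sums $\sum_j\xi_j\sigma_j$ of bounded single-qubit operators. A term has non-zero mean only if no cell occurs exactly once, so
\begin{equation}
\Big\|\E\prod_{a=1}^{2b}\sum_j\xi_j\sigma^{(a)}_j\Big\|=O(n^b). \label{count}
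\end{equation}
The same count bounds the normalised trace of such a product when $\xi_j=1$ and the operators are traceless. By Markov's inequality with large $b$, any fixed state has negligible mean weight on $|\sum_j\xi_jZ_j|>n^{1/2+\delta}$. For random signs, the same is true of $L_x^2+L_y^2>n^{1+2\delta}$.

The second estimate is a commutator expansion of the kind used for product formulas \cite{childs}. Let $U_s(t)$ be generated by $s\tilde H(t)$ on $[0,\tau]$, and put $U_s=U_s(\tau)$. Then
\begin{equation}
\mathcal G(s):=iU_s^\dagger\partial_sU_s=\int_0^\tau U_s(t)^\dagger\tilde H(t)U_s(t)\,dt.
\end{equation}
Integrating $\partial_t(U_s^\dagger AU_s)=isU_s^\dagger[\tilde H,A]U_s$ repeatedly gives
\begin{equation}
\mathcal G(s)=\sum_{k<K}s^k\mathcal G_k+(is)^K\!\int U_s(t_K)^\dagger C_KU_s(t_K). \label{expand}
\end{equation}
Here $C_k=[\tilde H(t_k),\dots[\tilde H(t_1),\tilde H(t_0)]\dots]$ and $\mathcal G_k=i^k\int C_k$, with integrals over $\tau\geq t_0\geq\dots\geq t_k\geq0$.

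\subsection{Collective rotations}

Negative times are available for the resource alone but not during a pulse, so the usual high-order product formulas do not apply directly. Call a \emph{word} any finite product of factors $e^{aA}$ with $a$ real and $e^{a(A\pm B)}$ with $a\geq0$, where $A,B$ are formal non-commuting variables. We claim that, for each $K$, the exponential of any real Lie polynomial in $A,B$ agrees with some word through degree $K$. This is an instance of controllability on nilpotent groups \cite{hilgert}, and we include the proof.

The case $K=1$ is immediate. Assume the claim for $K-1$. Let $\mathcal C$ be the set of homogeneous Lie elements $C$ of degree $K$ such that some word equals $1+C$ through degree $K$. Multiplying and rescaling words shows that $\mathcal C$ is a convex cone. Take Lie elements $P,Q$ of degrees $1$ and $K-1$, and words $u,w,u',w'$ that match $e^P,e^Q,e^{-P},e^{-Q}$ through degree $K-1$. Their defects in degree $K$ are Lie elements, and commute with everything to this order. For each positive integer $l$,
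\begin{equation}
u^lw^l(u')^l(w')^l=1+l^2[P,Q]+lC'
\end{equation}
through degree $K$, where $C'$ is the sum of the defects. Thus $[P,Q]$ lies in the closure of $\mathcal C$. Such brackets occur with both signs and span the Lie elements of degree $K$. A dense convex subset of a finite-dimensional space is the whole space. Any defect of degree $K$ can therefore be cancelled, which proves the claim.

Fix a word that matches $e^B$, and substitute $A=-is\HR/\alpha$ and $B=-isL_x$ with $0\leq s\leq\pi$. Each factor is either of the form (\ref{free}) or an on-off pulse on $S$, conjugated by $Z$ gates that set its signs. The word takes time $O(1)$.

Apply Eq.~(\ref{expand}) to $e^{isL_x}$ times this word. The product is $1+O(s^{K+1})$, so every $\mathcal G_k$ with $k<K$ vanishes. A nested commutator with $b$ entries $\HR/\alpha$ and all other entries $L_x$ has degree at most $b+1$, and norm $O(J(J/\alpha)^b)$ on $\mathcal K_J$. On that subspace the word differs from $e^{-isL_x}$ by
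\begin{equation}
O\big(J\,[s(1+J/\alpha)]^{K+1}\big).
\end{equation}
Repeat it $r=\lceil n^\delta(1+J/\alpha)\rceil$ times with $s=\beta/r$, where $0\leq\beta\leq\pi$ without loss of generality. For $1\leq J\leq2N$ this gives $e^{-i\beta L_x}$ on $\mathcal K_J$, with negligible error, in time
\begin{equation}
O\big(n^\delta(1+J/\alpha)\big). \label{rot}
\end{equation}

\subsection{Arbitrary single-qubit layers}\label{layers}

Any layer of single-qubit gates has an Euler decomposition
\begin{equation}
G=G_3R_xG_2R_xG_1,\qquad R_x=e^{-i\frac\pi4\sum_jX_j}, \label{euler}
\end{equation}
where the $G_a$ are layers of $z$ rotations. Since $\mathcal K_{2N}$ is the whole space, $G$ can be applied with negligible operator-norm error in time $O(n^\delta(1+n/\alpha))$.

Randomisation permits a smaller $J$. From now on let $J=2n^{1/2+\delta}$, and call a possibly random state \emph{balanced} if its mean weight on $|M|>n^{1/2+\delta}$ is negligible. If $\psi$ and $G\psi$ are both balanced, the following three steps take one to the other, with negligible error, in time
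\begin{equation}
t_1=O\big(n^{2\delta}(1+\sqrt n/\alpha)\big). \label{t1}
\end{equation}
They use a random Pauli frame, as in randomised compiling \cite{wallman}.

First, flip a uniformly random set $S$ by applying $e^{-i\pi L_x/2}$ with uniformly random signs. Equation~(\ref{count}) controls $L_x^2+L_y^2$ and $L_z-\mu$, while balance controls $L_z+\mu$. These three operators commute, so $\psi$ lies in $\mathcal K_J$ up to negligible error and Eq.~(\ref{rot}) applies. Adding random $Z$ gates produces $P\psi$ with $P$ a uniformly random Pauli string.

Second, apply the factors of Eq.~(\ref{euler}), conjugating each $G_a$ by the current string and updating $P\to R_xPR_x^\dagger$ at each $R_x$. Before each $R_x$ the mean state of the device is maximally mixed. The trace form of Eq.~(\ref{count}) places it in $\mathcal K_J$, for $S$ the set of all qubits and $v_j=1$. We reach $P'G\psi$ with $P'$ uniformly random.

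Third, remove $P'$ by reversing the first step with fresh signs. The flip preserves $\mathcal K_J$, so its input lies in that subspace because its balanced output $G\psi$ does.

\section{Compilation Costs of \MakeLowercase{b}DA-QAOA}\label{compile}

In this section we prove Result 1, using standard fan-out constructions for global Ising gates \cite{hoyer,maslov}. Two blocks and two flips of qubit $j$ give the Clifford gate
\begin{equation}
Q_j=e^{-i\frac\pi8\HR}X_je^{i\frac\pi8\HR}X_j=e^{-i\frac\pi4Z_j\sum_{k\neq j}Z_k},
\end{equation}
and likewise its inverse. As $Q_j^\dagger X_kQ_j=-Z_jY_k$ for $k\ne j$,
\begin{equation}
Q_j^\dagger e^{-i\sum_{k\neq j}a_kX_k}Q_j=e^{iZ_j\sum_{k\neq j}a_kY_k}.
\end{equation}
Call a single-qubit layer or a gate $Q_j^{\pm1}$ an \emph{element}. The star gate $\exp(-iZ_j\sum_{k\neq j}a_kZ_k)$, with arbitrary weights, thus takes $O(1)$ elements. So do a controlled string of $X$ operators and any gate on a bounded number of qubits.

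A QAOA layer consists of $n-1$ star gates and a single-qubit layer. Applying its $O(n)$ elements with the operator-norm version of Eq.~(\ref{rot}) proves Eq.~(\ref{res1a}).

For the randomised bound, write each $Q=Q_j^{\pm1}$ as $(QFQ^\dagger)QF$ with a fresh uniformly random $X$ string $F$. Absorb $F$ and the Pauli string $QFQ^\dagger$ into the neighbouring layers, and merge consecutive layers. By Eq.~(\ref{count}) the state is balanced on entering $Q$. It is balanced on leaving, since $Q$ is diagonal. The two flips inside $Q$ have $S=\{j\}$ and $|\mu|\leq|M|+1$, so Eq.~(\ref{rot}) covers them. Section~\ref{layers} covers the layers. We obtain the following rule.

\emph{Compilation rule.} A circuit of $m=n^{O(1)}$ elements that takes a balanced state to a balanced state can be run on it, with negligible error, in time $O(mt_1)$.

Choose $F_{\rm in}$ and $F_{\rm out}$ independently and uniformly. For any $\psi$, the circuit $F_{\rm out}UF_{\rm in}$ takes the balanced state $F_{\rm in}\psi$ to the balanced state $F_{\rm out}U\psi$. This proves Eq.~(\ref{res1b}).

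We shall also use the fact that the Hamming weight of the data can be written exactly into $O(\log n)$ ancillas with $(\log n)^{O(1)}$ elements. Phase estimation does this with one star gate per ancilla and an inverse Fourier transform \cite{hoyer}.

\section{Digital-Analog QAOA with Small-Angle Pulses}\label{tilt}

In this section we prove Result 2. The exponent has a simple origin. In a time $\tau$ a qubit can be tilted by $\theta\sim\alpha\tau$, which turns a fraction $\theta^2$ of the resource into an exchange interaction. A gate then takes a time $\theta^{-2}$. About $n$ sign patterns are needed to average away the unwanted couplings. Setting $n\tau\sim\theta^{-2}$ gives $T\sim(n/\alpha)^{2/3}$. Local modulation has been used before to program couplings through a common bus \cite{onodera}. The difficulty here is that the much larger term $M^2/2$ acts throughout.

Add a dummy data qubit if $n$ is odd. For a partition of the data into pairs $e=\{j,k\}$ and numbers $c_e\in[-1,1]$, let
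\begin{equation}
V=e^{-i\pi H_c},\qquad H_c=\sum_e\frac{c_e}{2}(X_jX_k+Y_jY_k).
\end{equation}
Multiplying $V$ by its conjugate under an $X$ on one member of each pair gives $\prod_ee^{-i\pi c_eX_jX_k}$. The edges of the problem graph split into at most $2d-1$ matchings, each of which we complete with pairs having $c_e=0$. Hence $U$ is a product of $O(pd)$ \emph{stages} $V$ and single-qubit layers. We construct one stage.

\subsection{A block that conserves the magnetisation}

The driven set $S$ consists of the data and a constant number $\nu$ of reference qubits. The other ancillas are not driven. Their $Z$ values are conserved, so we treat these values, and $\mu=O(\log n)$, as numbers. An operator has \emph{charge} $q$ if $[L_z,O]=2qO$, and is \emph{neutral} if $q=0$.

An \emph{excursion} is the drive $\alpha L_\varphi$, with $L_\varphi=\cos\varphi\,L_x+\sin\varphi\,L_y$, followed by $-\alpha L_\varphi$ for the same time. The drive alone generates the identity over an excursion. In its frame the resource is, up to a constant,
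\begin{equation}
\tilde H(t)=\tfrac12\big(\mu+\cos\vartheta\,L_z+\sin\vartheta\,L_{\varphi+\pi/2}\big)^2, \label{toggle}
\end{equation}
where $\vartheta(t)$ rises linearly from $0$ to some $\theta$ and returns.

We concatenate excursions as in concatenated decoupling \cite{khodjasteh}. Level $0$ is one excursion. Level $k+1$ consists of $2K+1$ copies of level $k$, with all phases in the $l$th copy shifted by $2\pi l/(2K+1)$. A \emph{block} is level $K$.

The propagator of $s\tilde H$ at level $k$ is neutral through order $s^k$. Indeed, the coefficient of $s^{k+1}$ at level $k+1$ is the sum of the rotated copies of that coefficient at level $k$, plus products of lower coefficients, which are neutral by induction. Its charges satisfy $|q|\leq2(k+1)\leq2K$, so the sum removes all $q\neq0$. For the propagator $U_s$ of a block, $\mathcal G_0,\dots,\mathcal G_{K-1}$ are therefore neutral.

Choose the block duration $\tau$ and a window $W$ as
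\begin{equation}
\tau=\frac{n^{-\delta}}{(n\alpha^2)^{1/3}},\qquad W=\min\{(n\alpha^2)^{1/3},\sqrt n\}.
\end{equation}
Then $\theta=\alpha\tau/(2K+1)^K\leq1$ and
\begin{equation}
\kappa:=\int_0^\tau\sin^2\vartheta\,dt=\Theta(\tau\theta^2)=\Theta(n^{-1-3\delta}).
\end{equation}
For $1\leq\alpha\leq n$ we have $W\geq n^{1/3}$ and $\theta J=O((n\alpha^2)^{1/6})$, and so
\begin{equation}
\tau W\leq n^{-\delta},\quad\theta J=O(W),\quad\kappa J^2=O(n^{-\delta}). \label{params}
\end{equation}

By Eq.~(\ref{toggle}), $C_k$ is a polynomial of degree at most $k+2$ in $\mu$, $L_z$ and $\theta L_\pm$, with bounded coefficients. A neutral monomial has equally many factors $L_+$ and $L_-$. Reordering it gives a polynomial in $\mu$, $L_z$ and $\theta^2D$, where $D=L_+L_-$ counts as degree two. The $\mathcal G_k$ thus commute with one another. Define $\Phi(s)=\sum_{k<K}s^{k+1}\mathcal G_k/(k+1)$ and $\Phi=\Phi(1)$. On an eigenspace of $L_z$ with $|L_z|\leq W$,
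\begin{gather}
\Phi=d_0+\sum_{b\geq1}d_bD^b, \label{phi}\\
d_1=\kappa\,[1+O(\tau W)],\qquad d_b=O(\kappa^b\tau^{b-1}).\nonumber
\end{gather}
To see this, note that $\mathcal G_0$ equals $\kappa D$ plus a function of $L_z$, and that $\mathcal G_k$ contributes $O(\tau^{k+1}\theta^{2b}W^{k+2-2b})$ to $d_b$ when $k\geq2b-2$, and nothing otherwise.

We next bound the remainder in Eq.~(\ref{expand}) on $\mathcal K_J$. Let $w=e^{|L_z|/W}$. The drive $h$ changes $L_z$ by $\pm2$, so $\|whw^{-1}-h\|=O(\alpha J/W)$, whereas $\HR$ commutes with $w$. The operator $U_s(t)$ is the propagator of $s\HR+h$ followed by the inverse propagator of $h$. Gr\"onwall's inequality gives
\begin{equation}
\|wU_s(t)w^{-1}\|\leq e^{O(\alpha\tau J/W)}=O(1).
\end{equation}
Also $\|C_Kw^{-1}\|=O(W^{K+2})$, because $\|\theta L_\pm\|=O(W)$. Let $\Pi$ project onto the part of $\mathcal K_J$ with $|L_z|\leq W$. It commutes with $\Phi(s)$, and $\|w\Pi\|\leq e$. Integrating
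\begin{equation}
\partial_s\big(U_se^{i\Phi(s)}\big)=-iU_s\big(\mathcal G(s)-\Phi'(s)\big)e^{i\Phi(s)}
\end{equation}
over $0\leq s\leq1$ yields
\begin{equation}
\|(U_1-e^{-i\Phi})\Pi\|=O\big(W(\tau W)^{K+1}\big), \label{blockerr}
\end{equation}
which is negligible.

\subsection{A train of random blocks}

Apply $\lfloor\pi/\kappa\rfloor$ blocks with independent signs, in the manner of randomised simulation \cite{campbell}. In each block every $v_j$ has mean zero, the members of a pair have $\E\,v_jv_k=c_e$, and different pairs and reference qubits are independent. Then
\begin{equation}
\E D=H_c+(|S|+L_z)/2. \label{meanD}
\end{equation}
Suppose that the initial state has $|L_z|\leq W$. The state entering a block is independent of that block's signs, so Eq.~(\ref{count}) places it in $\mathcal K_J$. By Eq.~(\ref{blockerr}) we may replace the blocks one after another by $e^{-i\Phi}$, at negligible cost. After this replacement $L_z$ is exactly conserved.

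Let $O$ be neutral, of norm one, and supported on a bounded number of driven qubits. It suffices to treat one eigenspace of $L_z$, so that the $d_b$ are numbers. We use
\begin{multline}
e^{i\Phi}Oe^{-i\Phi}=O+i[\Phi,O]\\
-\int_0^1(1-u)\,e^{iu\Phi}[\Phi,[\Phi,O]]e^{-iu\Phi}\,du.
\end{multline}
A term of $D^b$ with non-zero mean involves at most $b$ cells, and it commutes with $O$ unless one of them meets the support of $O$. Thus $\|\E[D^b,O]\|=O(n^{b-1})$. Equations~(\ref{params}), (\ref{phi}) and (\ref{meanD}) give
\begin{equation}
\E[\Phi,O]=\kappa[H_c,O]+O(\kappa n^{-\delta}).
\end{equation}

Commuting an $L_a$ with an operator on the support of $O$ gives a bounded operator on the same support. Hence $[D^b,[D^{b'},O]]$ is a bounded sum of such operators, each multiplied on the right by a monomial of degree at most $2b+2b'-2$ in the $L_a$. The double commutator with $\Phi$ therefore has norm $O(\kappa^2J^2)=O(\kappa n^{-\delta})$ on $\mathcal K_J$, a subspace preserved by $e^{-iu\Phi}$. Outside $\mathcal K_J$ its norm is polynomial in $n$, while the mean weight of the state there is below every inverse power of $n$.

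One block thus changes the mean value of $O$ as $e^{-i\kappa H_c}$ does, up to $O(\kappa n^{-\delta})$. Evolution under $H_c$ keeps $O$ neutral and at most doubles its support. A telescoping sum over the blocks gives
\begin{equation}
\langle O\rangle_{\rm after}=\langle V^\dagger OV\rangle_{\rm before}+O(n^{-\delta}). \label{train}
\end{equation}
The train lasts
\begin{equation}
O(\tau/\kappa)=O\big((n/\alpha)^{2/3}n^{2\delta}\big). \label{traintime}
\end{equation}
It remains to remove the restrictions that $O$ be neutral and that $|L_z|\leq W$.

\subsection{Observables with charge}

The train rotates all driven qubits about $z$ through an uncontrolled angle. We cancel this with a quantum reference frame \cite{bartlett}. Make the $\nu$ reference qubits maximally mixed by flipping fresh ancillas at random. Their space splits into $\binom{\nu}{\lfloor\nu/2\rfloor}\leq2^\nu/\sqrt\nu$ spin multiplets. Let $E$ be the unitary that raises the magnetic quantum number by one, cyclically within each multiplet. Then $E^{-q}(1-\Pi_q)$ has charge $-q$, where the neutral projector $\Pi_q$ collects the states that wrap around. Its rank is at most $|q|2^\nu/\sqrt\nu$.

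Let $\Gamma=E^{\hat n}$, where $\hat n$ is the Hamming weight of the data. It takes $(\log n)^{O(1)}$ elements: compute $\hat n$, apply controlled powers of $E$, and uncompute. Apply $\Gamma$ before the train and $\Gamma^\dagger$ after it. For a data operator $O$ of charge $q$ and norm at most one,
\begin{equation}
\Gamma O\Gamma^\dagger=O\otimes E^{-q}(1-\Pi_q)+O\otimes E^{-q}\Pi_q. \label{reference}
\end{equation}
The first term is neutral and has bounded support, so Eq.~(\ref{train}) applies to it. The mean value of the second has modulus at most $\langle\Pi_q\rangle^{1/2}$. Since $\Gamma$ leaves the reference maximally mixed, $\langle\Pi_q\rangle\leq|q|/\sqrt\nu$ before the train. By Eq.~(\ref{train}) the same holds afterwards, up to $o(1)$.

The operator $V^\dagger OV$ also has charge $q$ and obeys Eq.~(\ref{reference}). Any operator on $\ell$ qubits is a sum of $2\ell+1$ components of definite charge, none of larger norm. With $\Gamma$ and $\Gamma^\dagger$ included, Eq.~(\ref{train}) therefore holds for every $O$ of norm one on $\ell$ data qubits, with error
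\begin{equation}
2(2\ell+1)\sqrt\ell\,\nu^{-1/4}+o(1). \label{referr}
\end{equation}

\subsection{Narrowing the magnetisation}

We bring the data into the window by flipping pairs and recording which flips were used, an idea borrowed from balanced codes \cite{knuth}. Draw $r=\lceil n^{1/2+\delta}/W\rceil$ independent strings $F_1,\dots,F_r$, each of which flips every pair jointly with probability $1/2$. They commute with $V$. For a bit string $z$, let $m_i(z)$ be the magnetisation of $F_i\ket z$. Let $\iota(z)$ be the first $i$ with $|m_i(z)|\leq W/2$, or $r$ if there is none. Before $\Gamma$, apply
\begin{equation}
\ket z\ket0\mapsto F_{\iota(z)}\ket z\,\ket{\iota(z)}. \label{encode}
\end{equation}
After $\Gamma^\dagger$, apply $F_i$ again, controlled on the index register holding $i$, and do not use that register further.

These maps take $r(\log n)^{O(1)}$ elements and $O(\log n)$ ancillas. For $i=1,\dots,r$ in turn, compute whether $|m_i(z)|\leq W/2$ or $i=r$. If so, exchange the register values $0$ and $i$, and then uncompute the test. Finally apply the $r$ controlled strings.

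For fixed $z$, each $m_i(z)/2$ is the endpoint of a simple random walk of at most $n/2$ steps. On its lattice, the distribution of $m_i$ decreases away from zero, and Chebyshev's inequality puts at least half of its mass in $|m_i|\leq2\sqrt n$. Each trial thus succeeds with probability $\Omega(W/\sqrt n)$, and all trials fail with negligible probability. As $W/2+\nu\leq W$, the train receives a state with $|L_z|\leq W$, up to negligible error.

For each value $i$ of the undriven index register, apply Eq.~(\ref{referr}) to $F_iOF_i$. Write $O'=V^\dagger OV$. Pulling $F_iO'F_i$ back through Eq.~(\ref{encode}) and averaging gives the data operator with matrix elements
\begin{equation}
\langle z'|O'\ket z\,\Pr[\iota(z)=\iota(z')]. \label{pullback}
\end{equation}
Only strings that differ within the support of $O'$ contribute, and for these $|m_i(z)-m_i(z')|\leq4\ell$. The indices can differ only if the first trial with $|m_i(z)|\leq W/2+4\ell$ also has $|m_i(z)|>W/2-4\ell$. By the monotonicity just noted, this has probability $O(\ell/W)$. Each row and column of $O'$ has at most $4^\ell$ non-zero entries, so the operator (\ref{pullback}) is within $O(1/W)$ of $O'$ in norm. The complete stage therefore has the error (\ref{referr}) for every input, including inputs correlated with the ancillas of earlier stages.

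\subsection{Total cost}

Use fresh randomness, index register and reference for each stage. The ideal evolution of an $\ell$-qubit observable through $O(pd)$ stages has bounded support. A second telescoping sum bounds the total error by $O(\nu^{-1/4})+o(1)$, which is below $\epsilon$ for a large constant $\nu$.

The operations before, between and after the trains are circuits of $r(\log n)^{O(1)}$ elements. Their inputs and outputs are balanced, because $|L_z|\leq W\leq\sqrt n$ at both ends of a train and because we choose $F_{\rm in}$ and $F_{\rm out}$ uniformly. The compilation rule runs them in time
\begin{equation}
O\Big(n^{4\delta}\,\frac{\sqrt n}{W}\Big(1+\frac{\sqrt n}{\alpha}\Big)\Big)=O\big(n^{4\delta}(n/\alpha)^{2/3}\big).
\end{equation}
Here we used $W=\sqrt n$ for $\alpha\geq n^{1/4}$, and $n/W=(n/\alpha)^{2/3}$ otherwise. Together with Eq.~(\ref{traintime}), this proves Result 2.

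\section{Analytical Time Bound for \MakeLowercase{b}DA-QAOA}\label{lower}

In this section we prove Result 3. We show that a short evolution is close to an operator of small Schmidt rank, and that no such operator reproduces a QAOA layer. We may assume $T\leq n$. The Schatten norms $\|\cdot\|_q$ are taken with the normalised trace.

\subsection{The Schmidt rank of an evolution}

Divide the qubits into sets $A$ and $B$. In the interaction picture of $\HR$ and the $z$ controls, the generator is $h_A+h_B$, with
\begin{equation}
h_A(t)=\sum_{\sigma=\pm}L_A^\sigma(t)\,e^{2it(\sigma M+1)}
\end{equation}
and likewise for $B$. Here $L_A^+=\sum_{j\in A}u_j(t)(X_j+iY_j)/2$ with $|u_j|\leq\alpha$, and $L_A^-=(L_A^+)^\dagger$.

Khintchine's inequality states that a sum of independent random signs with coefficients $a_j$ has $q$-norm at most $(q\sum_ja_j^2)^{1/2}$ for $q\geq2$. Applied to the Hermitian and anti-Hermitian parts of $L_A^+$, it gives $\|L_A^+\|_q\leq\alpha\sqrt{qN}$. Set to zero the singular values of $L_A^+$ above $\zeta=e\alpha\sqrt{qN}$, keep $L_A^-$ as its adjoint, and do the same on $B$. Each operator changes by at most $\zeta e^{-q/2}$ in $2$-norm, so the evolution changes by at most $4T\zeta e^{-q/2}$. Taking $q$ to be a large multiple of $\log n$ makes this smaller than any prescribed power $n^{-c}$, with
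\begin{equation}
\zeta^2=\Theta(\alpha^2n\log n).
\end{equation}

The truncated operators act on their own side only. They still change $M$ by $\pm2$, because $L_A^-L_A^+$ commutes with $M$. Moving the exponentials to the right gives
\begin{multline}
[h_A(t),h_B(t')]=\sum_{\sigma,\sigma'}\big(e^{4i\sigma\sigma't}-e^{4i\sigma\sigma't'}\big)L_A^\sigma(t)L_B^{\sigma'}(t')\\
\times e^{2it(\sigma M+1)+2it'(\sigma'M+1)}.
\end{multline}
Therefore
\begin{equation}
\|[h_A(t),h_B(t')]\|\leq16\zeta^2|t-t'|. \label{comm}
\end{equation}

Any propagator of $h_A$ alone is an operator on $A$ controlled by the magnetisation of $B$. Its operator Schmidt rank is at most $N+1$. The same bound holds for $h_B$, and for the factor that undoes the interaction picture.

Cut $[0,T]$ into $R=\lceil T(16\zeta^2)^{1/3}\rceil$ equal windows, and each window into $m$ equal slices. Let $a_l$ and $b_l$ be the propagators of $h_A$ and $h_B$ over slice $l$ of a window. By Duhamel's formula and Eq.~(\ref{comm}), replacing the evolution over that slice by $a_lb_l$ costs at most $m^{-3}$. The total cost $R/m^2$ is below $n^{-c}$ for some $m=n^{O(1)}$.

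With $A_l=a_l\cdots a_1$ and $B_l=b_l\cdots b_1$, we have exactly
\begin{gather}
a_mb_m\cdots a_1b_1=A_mB_m(1+\Delta_m)\cdots(1+\Delta_1),\\
\Delta_l=B_l^\dagger A_{l-1}^\dagger b_lA_{l-1}B_{l-1}-1.\nonumber
\end{gather}
Each $\Delta_l$ has Schmidt rank at most $(N+1)^6$. Its norm is $\|[b_l,A_{l-1}]\|$, which is at most the integral of Eq.~(\ref{comm}) over one slice and one window. Hence $\|\Delta_l\|\leq1/m$.

Expand the product over all windows in powers of the $\Delta_l$. The terms of degree $k\geq6R$ have total norm at most
\begin{equation}
\binom{Rm}{k}m^{-k}\leq(eR/k)^k\leq2^{-k}.
\end{equation}
Keep those of degree at most $k_0=6R+\lceil c\log_2n\rceil$. There are at most $(Rm+1)^{k_0}$ of them, each of rank at most $(N+1)^{2R+1+6k_0}$. So for every fixed $c$ and all controls, $U_{\rm dev}$ is within $O(n^{-c})$ in $2$-norm of an operator $U'$ whose Schmidt rank $\chi$ satisfies
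\begin{equation}
\log\chi=O\big((R+\log n)\log n\big). \label{rank}
\end{equation}

\subsection{The Schmidt rank required by QAOA}

The problem graph has at least $n/2$ edges. A greedy choice gives an induced matching of $n'\geq n/(4d^2)$ edges. Let $A$ contain one endpoint of each, and let $B$ contain all other qubits. Let $\ket{I}$ be the state in which each data qubit forms a Bell pair with a spectator on the same side of the cut.

Up to local unitaries, $U\ket I$ has the amplitude matrix
\begin{equation}
2^{-n/2}\exp\Big(-i\gamma\sum_{j\in A,\,k\in B}g_{jk}z_jz_k\Big),\qquad z_j=\pm1.
\end{equation}
Fix the $n-2n'$ spins outside the matching. Up to row phases, the resulting submatrix is $2^{-n/2}$ times a tensor product of $2\times2$ matrices with singular values $2|\cos\gamma g_{jk}|$ and $2|\sin\gamma g_{jk}|$. Its squared norm is at most $2^{-n}(4\lambda)^{n'}$, where $\lambda=(1+\sqrt{1-\eta^2})/2<1$. Summing over the $2^{n-2n'}$ submatrices shows that every squared Schmidt coefficient of $U\ket I$ is at most $\lambda^{n'}$.

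The same bound holds for every member of the orthonormal basis $PU\ket I\ket y$, where $P$ is a Pauli string on the data and $y$ is a basis string of the $a=N-n$ ancillas. Measure
\begin{equation}
\Psi=F_{\rm out}U_{\rm dev}F_{\rm in}\ket I\ket{0^a}
\end{equation}
in this basis. For $\sigma\in\{X_j,Y_j,Z_j\}$, the operator $\sigma\otimes(U^\dagger\sigma U)^{\mathsf T}$ on data and spectators is diagonal in it. Its eigenvalue is $+1$ if $\sigma$ commutes with $P$, and $-1$ otherwise. By Eq.~(\ref{accurate}) its mean value is
\begin{equation}
2^{-n}\,\mathrm{tr}\big(\Lambda^\dagger(\sigma)\,U^\dagger\sigma U\big)\geq1-\epsilon.
\end{equation}
Summing over the three choices of $\sigma$ gives $\Pr[P_j\neq1]\leq3\epsilon/4$. By Markov's inequality, for some realisation of the protocol $P$ has weight at most $2\epsilon n$ with probability at least $1/2$. There are at most $2^a(3e/2\epsilon)^{2\epsilon n}$ such basis vectors.

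Replacing $U_{\rm dev}$ by $U'$ changes $\Psi$ by at most $2^{a/2}\|U_{\rm dev}-U'\|_2$, which is $o(1)$ for $c$ large in terms of $C_0$. The new vector has norm at most $2$ and Schmidt rank at most $\chi$. Its squared overlap with any basis vector is thus at most $4\chi\lambda^{n'}$, and
\begin{equation}
\tfrac14\leq4\chi\,\lambda^{n'}\,2^a\,(3e/2\epsilon)^{2\epsilon n}.
\end{equation}
For $\epsilon$ small in terms of $d$ and $\eta$, this forces $\log\chi=\Omega(n)$. Equation~(\ref{rank}) then gives $R=\Omega(n/\log n)$, and
\begin{equation}
T\geq\frac{R-1}{(16\zeta^2)^{1/3}}=\Omega\bigg(\frac{(n/\alpha)^{2/3}}{(\log n)^{4/3}}\bigg).
\end{equation}
This is Result 3. The proof used no bound on the $z$ controls and no limit on the bandwidth of the drives.

\section{Sensitivity to other errors}

Our bounds account for the coherent error of leaving the resource on. They do not include decoherence, finite rise times or timing errors. They also rely on the resource being exactly homogeneous, so for general couplings the methods of Refs.~\cite{votto,basslerrobust,kim} remain the appropriate ones. The constants grow rapidly as $\delta$ and $\epsilon$ decrease. We have performed no simulations and claim no advantage at present device sizes.

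Result 2 needs control of the drive phase, and it bounds errors in local observables. Result 1 needs only on-off controls and bounds the global error, but we do not claim that its times are optimal. Result 3 applies to both kinds of control and both kinds of error. It concerns the layer as an operation on arbitrary inputs, and does not exclude a faster preparation of the single state $U\ket+^{\otimes n}$.

\section{Conclusion}

With a homogeneous always-on resource, QAOA can be run at high worst-case fidelity using single-qubit drives no stronger than one coupling, and without retuning its angles. For sparse problems and local observables, the optimal time per layer is $(n/\alpha)^{2/3}n^{o(1)}$ for all $1\leq\alpha\leq n$. A constant drive therefore gives sublinear time, and a time $n^{o(1)}$ is possible exactly when $\alpha\geq n^{1-o(1)}$. The optimal times for global fidelity, for dense problems and for inhomogeneous resources remain open.

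\end{document}
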